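# A SHORT PROOF OF CONVERGENCE FOR CROSS-VALIDATED LIKELIHOOD WEIGHTS

Claude

*Autonomous unpublished manuscript*

Wang and Zidek (2005) assert that likelihood weights chosen by cross-validation concentrate on the population of interest. Their theorem cannot be proved as printed: three normal populations with distinct means satisfy all its assumptions, yet the weights diverge. We replace two of the assumptions and obtain the original conclusion by expanding one square. The corrected theorem yields both of their corollaries, linear and log-normal, with no restriction on the weights. We also prove consistency and asymptotic normality of the weighted likelihood estimator (WLE) under explicit conditions, and correct its limiting variance.

**1. Introduction.** The weighted likelihood estimates a parameter of one population with the help of samples from others. For $i=1,\dots,m$, let $X_{i1},\dots,X_{in_i}$ be an i.i.d. sample from population $i$. The first population has density $f_1(\cdot;\theta^0)$, with $\theta^0\in\Theta\subset R^k$. Put $\ell(x;\theta)=\log f_1(x;\theta)$. For weights $\lambda_i$ that sum to one, the WLE $\tilde\theta$ maximizes

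$$
L_0(\theta,\lambda)=\sum_{i=1}^m\frac{\lambda_i}{n_i}\sum_{j=1}^{n_i}\ell(X_{ij};\theta). \tag{1}
$$

Building on Stone (1974) and Geisser (1975), Wang and Zidek (2005), hereafter WZ, choose $\lambda$ by leave-one-out cross-validation. Their main result, Theorem 3.1, says that the chosen vector converges in probability to $w_0=(1,0,\dots,0)^\top$. Their claims of consistency and asymptotic normality rest on it. We know of no later proof or correction.

That theorem is false as stated, so what we prove is a corrected version with the same conclusion. The proof needs no truncation, tail bound or uniqueness of the minimizer. The log-normal case, which occupies displays (21)–(50) of WZ, reduces to monotonicity.

The ingredients are familiar. Comparing a minimizer with the true value and then using separation goes back to Wald (1949) [see van der Vaart (1998), Section 5.2]. Stability under deletion is central to the work of Devroye and Wagner (1979) and Bousquet and Elisseeff (2002). Closest to our convergence theorem are the results of Hu and Zhang (2023) and Qiu and Zhang (2025) on cross-validated model averaging. The latter use a separation condition like ours for convex combinations of predictors. Here the predictor may be nonlinear in the weights, and the weights may be negative and unbounded. Dæhlen, Hjort and Hobæk Haff (2026) study in general how tuning changes a limiting distribution, and our variance formula is an instance of that effect.

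Section 2 gives the basic inequality and the counterexamples. Section 3 contains the corrected theorem and its consequences, and Section 4 discusses their scope. All proofs are in the Appendix.

**2. The adaptive weights.** Write $n=n_1$ and let every $n_i$ tend to infinity with $n$. Let $\phi(\theta)$ be the mean of $f_1(\cdot;\theta)$, and put $\phi_0=\phi(\theta^0)$ and $\sigma^2=\operatorname{Var}X_{11}$.

Step $j$ of the cross-validation deletes either $X_{1j}$ alone or, for equal sample sizes, the column $X_{1j},\dots,X_{mj}$. Let $L_j$ be (1) with each average taken over the retained observations, and let $\tilde\theta^{(-j)}(\lambda)$ maximize it. Averaging within samples gives the explicit predictors of WZ under both deletion schemes. Theorem 3.1 below does not depend on this convention.

For $u\in R^n$, let $\bar u$ be the mean of its coordinates, and put

$$
\|u\|^2=\frac1n\sum_{j=1}^n u_j^2,\qquad s(u)=\|u-\bar u\|.
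$$

Scalars are identified with constant vectors, and $|\cdot|$ is the ordinary Euclidean norm. The observations, their predictions and the average discrepancy are

$$
x=(X_{1j})_{j\le n},\qquad p(\lambda)=\bigl(\phi(\tilde\theta^{(-j)}(\lambda))\bigr)_{j\le n},\qquad D(\lambda)=\|x-p(\lambda)\|^2.
$$

Thus $p^0=p(w_0)$ consists of the predictions made by the deleted MLEs.

Fix a subset $\Lambda$ of $\mathcal H=\{\lambda:\sum_i\lambda_i=1\}$ that contains $w_0$. WZ take $\Lambda=\mathcal H$. Call $\lambda\in\Lambda$ *admissible* if all the deleted WLEs exist. As in WZ, $\lambda^{(cv)}$ denotes a minimizer of $D$ over the admissible weights. Unless stated otherwise, $\tilde\theta$ is computed at $\lambda^{(cv)}$.

2.1. *The basic inequality.* Part (a) of the following lemma gives convergence of the weights, and part (b) gives asymptotic normality.

LEMMA 2.1. *Let $x,p,p^0\in R^n$ satisfy $\|x-p\|\le\|x-p^0\|$. Then:*

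(a) $\|p-\bar x\|^2\le\|p^0-\bar x\|^2+2s(x)\{s(p)+s(p^0)\}$;

(b) *if $\sum_j(x_j-p_j)q_j=0$, then $|\bar x-\bar p|\,|\bar q|\le\|x-p^0\|\,s(q)$.*

We also use the identity for a deleted mean,

$$
\bar u^{(-j)}-\bar u=-\frac{u_j-\bar u}{n-1}. \tag{2}
$$

If the $u_j$ are i.i.d. and integrable, the strong law gives $u_n/n\to0$. Hence (2) tends to zero almost surely, uniformly in $j\le n$.

2.2. *The original assumptions.* Let $\hat\theta$ be the MLE from the first sample. Theorem 3.1 of WZ asserts that $\lambda^{(cv)}\to w_0$ in probability if:

(i) $D$ has a unique minimum for each $n$;

(ii) $\overline{p^0}\to\phi_0$ in probability;

(iii) $P(D(w_0)<K)\to1$ for some finite $K$;

(iv) $P(|\phi(\hat\theta)-\phi(\tilde\theta)|>M)=o(1/n)$ for some finite $M$.

Assumption (iv) can be read at $\lambda^{(cv)}$ or at each fixed $\lambda$. Our examples satisfy it under both readings, and they satisfy (i) almost surely for every $n\ge2$. WZ observe after their Proposition 2.2 that the weights have no limit when two population parameters coincide. Excluding that case does not rescue the theorem, and neither does forbidding negative weights.

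PROPOSITION 2.1. *Take three independent samples of size $n$ from $N(\mu_i,1)$, with distinct means, and delete columns. Then* (i)–(iv) *hold both for $\Lambda=\mathcal H$ and for the simplex of nonnegative weights. Nevertheless, almost surely:*

(a) *if $\Lambda=\mathcal H$, then $|\lambda^{(cv)}|\to\infty$;*

(b) *if $\Lambda$ is the simplex and $\mu_3<\mu_1<\mu_2$, then $\lambda_1^{(cv)}=0$ for all large $n$.*

The estimator itself can also fail under (i)–(iv).

PROPOSITION 2.2. *Take independent samples of size $n$ from $N(0,1)$ and $N(0,4)$, let $\Lambda=\mathcal H$, and delete columns. Fit a normal model with unknown mean and unknown variance in $[1/2,5]$. Then* (i)–(iv) *hold. However, $\lambda_2^{(cv)}$ converges in distribution to $W=1/(5Z^2)$, where $Z\sim N(0,1)$, and the WLE of the variance converges in distribution to $\min(5,1+3W)>1$.*

Two steps in the proof of WZ are invalid. Their bound on the cross term $S_1$ replaces an average of absolute values by the absolute value of an average. Their final step treats uniqueness of the minimum for each $n$ as if it implied separation in the limit.

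**3. Asymptotic properties of the weights and the WLE.** We keep (ii) and (iii), and replace (i) and (iv) by conditions of separation and stability.

THEOREM 3.1. *Suppose that* (ii) *and* (iii) *hold, together with:*

(i′) *for each $\varepsilon>0$ there is an $\eta>0$ such that, with probability tending to one, $\|p(\lambda)-\phi_0\|\ge\eta$ for all admissible $\lambda$ with $|\lambda-w_0|\ge\varepsilon$;*

(iv′) *$s(p^0)+s(p(\lambda^{(cv)}))\to0$ in probability.*

*Then $\lambda^{(cv)}\to w_0$ in probability. The convergence is almost sure if the assumptions hold almost surely, with the events in* (i′) *and* (iii) *occurring for all large $n$.*

Separation cannot be dropped, since (2) shows that (iv′) holds in Proposition 2.1(b). Stability is necessary for the predictions to be consistent, since $s(p)\le\|p-\phi_0\|$.

The next two corollaries verify both conditions from assumptions on the model alone. In the first, $\bar T_i$ is the average of a statistic $T$ over the retained observations of sample $i$.

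COROLLARY 3.1. *Let $m=2$ and $\sigma^2<\infty$. Let $\Theta$ be an interval with $\theta^0$ in its interior, and let $\phi$ be continuous and strictly monotone. Suppose that each WLE, full or deleted, equals $\lambda_1\bar T_1+\lambda_2\bar T_2$ and exists exactly when this number lies in $\Theta$. Suppose that $T$ is integrable under both populations and*

$$
ET(X_{11})=\theta^0\ne ET(X_{21}).
$$

*Then $\lambda^{(cv)}\to w_0$ and $\tilde\theta\to\theta^0$ almost surely, for every $\Lambda$, including $\mathcal H$.*

With $\Theta=R$, the choice $T(x)=x$, $\phi(\theta)=\theta$ gives Corollary 3.1 of WZ. The choice $T(x)=\log x$, $\phi(\theta)=e^{\theta+1/2}$ gives their log-normal Corollary 3.2. Both now hold almost surely.

The second corollary allows any $m$ and needs no formula for the WLE.

COROLLARY 3.2. *Let $\Theta$ and $\Lambda$ be compact and $\sigma^2<\infty$. Let $\phi$ and $\ell(x;\cdot)$ be continuous, with $E\sup_\theta|\ell(X_{i1};\theta)|<\infty$ for each $i$. Suppose that, for each $\lambda\in\Lambda$,*

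$$
L(\theta,\lambda)=\sum_i\lambda_iE\ell(X_{i1};\theta)
$$

*has a unique maximizer $\theta(\lambda)$, and that $\phi(\theta(\lambda))\ne\phi_0$ for $\lambda\ne w_0$. Then $\lambda^{(cv)}\to w_0$ and $\tilde\theta\to\theta^0$ almost surely.*

For the linear WLE, asymptotic normality does not require convergence of the weights. The next result holds for any number of populations, and so applies even in Proposition 2.1(a).

PROPOSITION 3.1. *Let $\Lambda=\mathcal H$ and $p_j(\lambda)=\sum_i\lambda_i\bar X_i^{(-j)}$ for all $\lambda\in\mathcal H$. Suppose that all populations have finite variance and at least one has mean different from $\phi_0$. Then, almost surely,*

$$
\sum_i\lambda_i^{(cv)}\bar X_i=\bar X_1+O(1/n).
$$

*Consequently this estimator is strongly consistent for $\phi_0$, and its error multiplied by $\sqrt n$ converges in distribution to $N(0,\sigma^2)$.*

In nonlinear models the choice of weights can contribute to the limit. Write $\psi(x)=\nabla\ell(x;\theta^0)$ and $\gamma=\nabla\phi(\theta^0)$.

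THEOREM 3.2. *Let $m=2$, let $\Lambda$ contain a neighborhood of $w_0$ in $\mathcal H$, and assume the conditions of either corollary. Suppose also that:*

(a) *on a ball in $\Theta$ centered at $\theta^0$, $\phi$ is $C^2$ and $\ell(x;\cdot)$ is $C^3$, with the derivatives of $\ell$ of orders one to three bounded by $G(x)$, where $EG(X_{i1})^2<\infty$ for $i=1,2$;*

(b) *under population 1, $E\psi=0$, $E(X\psi)=\gamma$, and $I=E\psi\psi^\top=-E\nabla^2\ell(X;\theta^0)$ is positive definite;*

(c) *$\gamma^\top d\ne0$, where $d=I^{-1}E\psi(X_{21})$.*

*Then*

$$
\sqrt n(\tilde\theta-\theta^0)\xrightarrow{D}
N\left(0,\ I^{-1}+\frac{\sigma^2-\gamma^\top I^{-1}\gamma}{(\gamma^\top d)^2}\,dd^\top\right). \tag{3}
$$

The second term vanishes exactly when the sample mean attains the Cramér–Rao bound for $\phi_0$. For two $\mathrm{LN}(\mu_i,1)$ populations with $\mu_1\ne\mu_2$, we have $I=1$, $\gamma=\phi_0$, $d=\mu_2-\mu_1$ and $\sigma^2=(e-1)\phi_0^2$. The limiting variance is therefore $e-1$, whereas Theorem 3.4 of WZ gives 1. The reason is that $\phi(\tilde\theta)$ is asymptotically equivalent to the sample mean, a relation already present in their display (50).

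**4. Discussion and future work.** To first order, $D$ measures only the fitted mean. It identifies $w_0$ when no other weight vector fits that mean. In Proposition 2.1 many weight vectors fit it equally well. The tie is broken against the first sample because, by (2), a deleted mean is negatively correlated with the observation it predicts. Austin, Pe'er and Korem (2024) discuss other consequences of this correlation.

Our conditions are sufficient, and we do not claim that they describe every model in which the weights converge. We have also not determined the limiting distribution of a nonlinear WLE when $m>2$.

## APPENDIX

PROOF OF LEMMA 2.1. Let $c(u,v)=n^{-1}\sum_j(u_j-\bar u)(v_j-\bar v)$, so that $|c(u,v)|\le s(u)s(v)$. Expanding the square gives

$$
\|x-p\|^2=s(x)^2+\|p-\bar x\|^2-2c(x,p).
$$

Comparison with the same identity for $p^0$ proves (a). For (b), use $0=(\bar x-\bar p)\bar q+c(x-p,q)$ and $s(x-p)\le\|x-p\|\le\|x-p^0\|$. □

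PROOF OF PROPOSITION 2.1. Let $\bar X$ be the vector of sample means and $S$ the sample covariance matrix with divisor $n$. The fitted mean is $\lambda^\top\bar X$, and (2) gives

$$
D(\lambda)=\{(\lambda-w_0)^\top\bar X\}^2+\Bigl(w_0+\frac{\lambda}{n-1}\Bigr)^{\!\top}S\Bigl(w_0+\frac{\lambda}{n-1}\Bigr). \tag{4}
$$

This quadratic is strictly convex on $\mathcal H$ unless some nonzero vector is orthogonal to $\mathbf 1$ and to every data column. Almost surely $\mathbf 1$ and the first two columns span $R^m$, so (i) holds. Assumptions (ii) and (iii) follow from $\overline{p^0}=\bar X_1$ and $D(w_0)=\{n/(n-1)\}^2S_{11}$.

For fixed $\lambda$, the difference in (iv) is normal with fixed mean and variance $O(1/n)$, so (iv) holds. At $\lambda^{(cv)}$, its square is at most $D(\lambda^{(cv)})\le D(w_0)\le4S_{11}$ by (4). Since $nS_{11}\sim\chi^2_{n-1}$, the probability that $S_{11}>2$ is exponentially small. Thus (iv) holds with $M=3$.

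Now put

$$
v=\Bigl(1,\ \frac{\bar X_3-\bar X_1}{\bar X_2-\bar X_3},\ \frac{\bar X_1-\bar X_2}{\bar X_2-\bar X_3}\Bigr)^{\!\top}.
$$

Then $v^\top\mathbf 1=v^\top\bar X=0$, so the derivative of (4) along $v$ is

$$
\frac{2}{n-1}\Bigl(v^\top Sw_0+\frac{v^\top S\lambda}{n-1}\Bigr). \tag{5}
$$

Almost surely $v$ converges and $S$ tends to the identity matrix. Hence $v^\top Sw_0\to1$.

In case (a), (5) vanishes at the minimizer. Therefore $v^\top S\lambda^{(cv)}/(n-1)\to-1$, which forces $|\lambda^{(cv)}|\to\infty$.

In case (b), for large $n$, (5) is positive throughout the simplex and $v_2,v_3<0$. From any point with $\lambda_1>0$, a small step along $-v$ stays in the simplex and decreases $D$. Hence $\lambda_1^{(cv)}=0$. □

PROOF OF PROPOSITION 2.2. The fitted mean is again $\lambda^\top\bar X$, so (4) and the verification of (i)–(iv) are unchanged. Minimizing (4) gives

$$
\lambda_2^{(cv)}=\frac{n(S_{11}-S_{12})}{(n-1)^2(\bar X_2-\bar X_1)^2+S_{11}-2S_{12}+S_{22}}.
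$$

Here $S\to\operatorname{diag}(1,4)$, and $n(\bar X_2-\bar X_1)^2$ has the law of $5Z^2$. This proves the first limit. The WLE of the variance is the point of $[1/2,5]$ nearest to

$$
\sum_i\lambda_i^{(cv)}\{S_{ii}+(\bar X_i-\bar X^\top\lambda^{(cv)})^2\}=1+3\lambda_2^{(cv)}+o_P(1),
$$

which proves the second. □

PROOF OF THEOREM 3.1. By (iii) and (iv′), $s(x)\le\|x-p^0\|+s(p^0)=O_P(1)$. By (ii), (iv′) and the law of large numbers,

$$
\|p^0-\bar x\|\le s(p^0)+|\overline{p^0}-\bar x|=o_P(1).
$$

Since $D(\lambda^{(cv)})\le D(w_0)$, Lemma 2.1(a) gives $\|p(\lambda^{(cv)})-\bar x\|=o_P(1)$. Hence $\|p(\lambda^{(cv)})-\phi_0\|=o_P(1)$, and (i′) yields

$$
P(|\lambda^{(cv)}-w_0|\ge\varepsilon)\le P(\|p(\lambda^{(cv)})-\phi_0\|\ge\eta)+o(1)\to0.
$$

For the almost sure statement, apply the same bounds along a sample path. □

PROOF OF COROLLARY 3.1. Write $\lambda=(1-t,t)^\top$ and $\Delta=ET(X_{21})-\theta^0\ne0$. Then $\tilde\theta^{(-j)}=a_j+tb_j$, where $a_j=\bar T_1^{(-j)}$ and $b_j=\bar T_2^{(-j)}-a_j$. By (2) and the strong law, almost surely $a_j\to\theta^0$ and $b_j\to\Delta$ uniformly in $j$, and $\|x-\phi_0\|\to\sigma$. Fix such a path. Then $\|p^0-\phi_0\|\to0$, which gives (ii), (iii) and $s(p^0)\to0$.

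For large $n$, we have $|a_j+tb_j-\theta^0|\ge\varepsilon|\Delta|/2$ for all $j$ and all $|t|\ge\varepsilon$. Strict monotonicity of $\phi$ gives (i′).

It remains to show that $s(p)\to0$ for $p=p(\lambda^{(cv)})$. Every subsequence has a further subsequence along which $\lambda_2^{(cv)}$ converges to some $t\in[-\infty,\infty]$. Since $\Delta\ne0$, the smallest and largest of the $\tilde\theta^{(-j)}$ then both tend to $\theta^0+t\Delta$. Being continuous and monotone, $\phi$ has a limit in $[-\infty,\infty]$ at every point and endpoint of $\Theta$. Thus $\min_jp_j$ and $\max_jp_j$ have a common limit. It is finite because $|\bar p-\bar x|\le\|x-p\|\le\|x-p^0\|$ is bounded. Hence $s(p)\to0$.

Theorem 3.1 now gives $\lambda^{(cv)}\to w_0$, and the formula for the WLE gives $\tilde\theta\to\theta^0$. The argument used only $D(\lambda^{(cv)})\le D(w_0)$, so the whole set $\{D\le D(w_0)\}$ shrinks to $w_0$. For closed $\Lambda$, continuity therefore also shows that a minimizer exists for all large $n$. □

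PROOF OF COROLLARY 3.2. We use the uniform strong law [Jennrich (1969), Theorem 2]. It states that if a measurable function of an observation is continuous in a parameter ranging over a compact Euclidean set, and has an integrable envelope, then its i.i.d. averages converge uniformly to its expectation almost surely. Together with (2), this gives $L_j\to L$ uniformly in $\theta$, $\lambda$ and $0\le j\le n$.

The function $L$ is continuous by dominated convergence. Compactness and uniqueness make $\theta(\cdot)$ continuous, and Jensen's inequality gives $\theta(w_0)=\theta^0$. For each $\delta>0$, the difference $L(\theta(\lambda),\lambda)-L(\theta,\lambda)$ is bounded away from zero on the compact set where $|\theta-\theta(\lambda)|\ge\delta$. Hence all the WLEs, full and deleted, converge to $\theta(\lambda)$ uniformly in $j$ and $\lambda$.

It follows that $p_j(\lambda)\to\phi(\theta(\lambda))$ uniformly, which gives (ii), (iii) and (iv′). It also gives (i′), because $|\phi(\theta(\lambda))-\phi_0|$ is bounded away from zero on the compact set where $|\lambda-w_0|\ge\varepsilon$. By Theorem 3.1, $\lambda^{(cv)}\to w_0$, and so $\tilde\theta\to\theta(w_0)=\theta^0$. □

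PROOF OF PROPOSITION 3.1. Choose $i$ with $EX_{i1}\ne\phi_0$ and put $q_j=\bar X_i^{(-j)}-\bar X_1^{(-j)}$. Transferring weight between samples 1 and $i$ cannot decrease $D$ at its minimizer. Thus $\sum_j(x_j-p_j)q_j=0$ for $p=p(\lambda^{(cv)})$. By (2) and the strong law, almost surely,

$$
\bar p=\sum_l\lambda_l^{(cv)}\bar X_l,\qquad \bar q\to EX_{i1}-\phi_0\ne0,\qquad s(q)=O(1/n),\qquad\|x-p^0\|\to\sigma.
$$

Lemma 2.1(b) gives $\bar p-\bar X_1=O(1/n)$. The other assertions follow from the strong law and the central limit theorem for $\bar X_1$. □

PROOF OF THEOREM 3.2. We first show that, almost surely,

$$
\phi(\tilde\theta)=\bar x+O(1/n). \tag{6}
$$

Work along a sample path with $n$ large, and let $C$ denote constants independent of $n$ and $j$. Write $\lambda=(1-t,t)^\top$, $H_j=-\nabla^2L_j$ and $g_j=\partial_t\nabla L_j$. Put

$$
r_j=\{1+G(X_{1j})+G(X_{2j})\}/n,
$$

omitting $G(X_{2j})$ if only $X_{1j}$ is deleted. Then $\|r\|=O(1/n)$ and $\max_jr_j\to0$. By (2), near $(\theta^0,0)$ the functions $\nabla L_j$, $H_j$ and $g_j$ differ from their full-sample versions by at most $Cr_j$.

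We have $H_0(\theta^0,0)\to I$. By (a), there are therefore a closed ball $B$ about $\theta^0$ and constants $c,\delta>0$ such that all eigenvalues of all $H_j$ exceed $c$ on $B\times[-\delta,\delta]$. The proof of either corollary shows that, after decreasing $\delta$, all the WLEs with $|t|\le\delta$ lie in the interior of $B$. Each is then the unique zero of its gradient in $B$. By the implicit function theorem, the derivative of $p_j$ with respect to $t$ is

$$
q_j=Q_j(\tilde\theta^{(-j)}),\qquad Q_j=(\nabla\phi)^\top H_j^{-1}g_j.
$$

Now take $t=\lambda_2^{(cv)}$, which tends to zero. Strong concavity gives

$$
c|\tilde\theta^{(-j)}-\tilde\theta|\le|\nabla L_0(\tilde\theta^{(-j)})|=|(\nabla L_0-\nabla L_j)(\tilde\theta^{(-j)})|\le Cr_j.
$$

On $B$, the functions $\phi$ and $Q_0$ are Lipschitz with constant $C$, and $|Q_j-Q_0|\le Cr_j$. Hence

$$
|p_j-\phi(\tilde\theta)|+|q_j-Q_0(\tilde\theta)|\le Cr_j.
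$$

Thus $\bar p=\phi(\tilde\theta)+O(1/n)$, $s(q)=O(1/n)$ and $\bar q\to\gamma^\top d\ne0$. The minimum of $D$ is interior, so $\sum_j(x_j-p_j)q_j=0$. Lemma 2.1(b) proves (6).

Put $u=\tilde\theta-\theta^0$, and let $\bar\psi_i$ be the average of $\psi$ over sample $i$. Taylor's formula in integral form, applied to $\nabla L_0(\tilde\theta)=0$ and to (6), gives

$$
I_nu=\bar\psi_1+t(\bar\psi_2-\bar\psi_1),\qquad \gamma_n^\top u=\bar x-\phi_0+O(1/n),
$$

where $I_n\to I$, $\gamma_n\to\gamma$ and $I_n^{-1}(\bar\psi_2-\bar\psi_1)\to d$. Both $\bar\psi_1$ and $\bar x-\phi_0$ are $O_P(n^{-1/2})$. Solving for $t$ and then for $u$ yields

$$
u=I^{-1}\bar\psi_1+\frac{d}{\gamma^\top d}\,\bar R+o_P(n^{-1/2}),\qquad R_j=X_{1j}-\phi_0-\gamma^\top I^{-1}\psi(X_{1j}).
$$

By (b), $R_j$ has mean zero and variance $\sigma^2-\gamma^\top I^{-1}\gamma$, and it is uncorrelated with $\psi(X_{1j})$. The central limit theorem gives (3). □
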